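\documentclass[12pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\dgend}{dg-End}
\newcommand{\St}{\mathrm{St}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\roi}{\mathcal{O}}
\newcommand{\phs}{\mathcal{J}}
\newcommand{\ann}{\mathcal{I}}
\newcommand{\hec}{\mathsf{H}}
\newcommand{\uniblock}{\mathcal{B}_1(G)}
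\newcommand{\Dfg}{D^b_{fg}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Lattice Chains and the Derived $l$-Modular\\ Unipotent Block of $p$-adic $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a non-Archimedean local field of residue characteristic $p$, and take coefficients in an algebraically closed field of characteristic $l\neq p$. Berry proved that the bounded derived category of finitely generated unipotent representations of $\GL_n(F)$ is classically generated by a sum $V$ of parahoric permutation modules, and also by a representation $Q$ introduced by Vign\'eras. We give a short proof, for all $n$ and $l$, in which no Schur algebra appears. A complex of lattice chains reduces the statement for $V$ to the finite general linear group. The statement for $Q$ then follows from the Solomon--Tits theorem, because $Q$ is a sum of induced Steinberg modules.
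\end{abstract}

\section{Introduction}

Fix a non-Archimedean local field $F$ whose residue field $k$ has $q$ elements and characteristic $p$, and put $G=\GL_n(F)$. With complex coefficients, the block of the trivial representation is governed by one permutation module: if $I$ is an Iwahori subgroup, then $P=\ind_I^G\triv$ is a progenerator of that block \cite{Bor76}.

Now take coefficients in an algebraically closed field $R$ of characteristic $l\neq p$. The smooth representations still split into blocks \cite{Vig98,SS16}. The block $\uniblock$ of the trivial representation is called unipotent, and its irreducible objects are still the irreducible subquotients of $P$. In general, however, $P$ is neither projective nor a generator. Vign\'eras \cite{Vig03} studied the representations killed by the annihilator $\ann$ of $P$. She showed that they are equivalent to the modules over an affine $q$-Schur algebra, by means of a progenerator $Q=\Gamma/\ann\Gamma$, where $\Gamma$ is induced from Gelfand--Graev representations. The same algebra arises from $V=\bigoplus_J\ind_J^G\triv$, where $J$ runs over the standard parahoric subgroups.

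Write $\Dfg(\hec_1(G))$ for the bounded derived category of finitely generated unipotent representations, and $\gen{X}$ for the subcategory classically generated by an object $X$. The following theorem is due to Berry, who treated $n=2$ with $l$ odd dividing $q+1$ in \cite{Ber24}, and the general case in \cite{Ber25}.

\begin{theorem}[Main Theorem]\label{main}
$\Dfg(\hec_1(G))=\gen{Q}=\gen{V}$.
\end{theorem}

The proof in \cite{Ber25} passes through Schur algebras twice. For $Q$, it uses that a power of $\ann$ kills the block, then Vign\'eras's equivalence, and then that the affine $q$-Schur algebra has finite global dimension. This last fact comes from an affine cellular structure, and so from the theory of Kazhdan--Lusztig cells \cite{Ber24,Ber26}. For $V$, it first proves an analogue for $G_f=\GL_n(k)$, using results of James, Takeuchi's Morita equivalence \cite{Tak96} and the quasi-heredity of the finite $q$-Schur algebra. That analogue is then carried to $G$ by a comparison of annihilators in the global Hecke algebra.

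Our proof takes the two generators in the opposite order, and uses one exact sequence for each. The first sequence is the following.

\begin{proposition*}[Lemma \ref{terms} and Proposition \ref{exact}]
Every unipotent representation of $G$ has a resolution of length at most $n$ whose terms are parahorically induced from unipotent representations of $G_f$.
\end{proposition*}

The terms are usually not finitely generated. But a finitely generated representation is a summand, in the derived category, of a finitely generated subcomplex of its resolution. This reduces generation by $V$ to a statement about $G_f$, which is immediate from a theorem of James. The second sequence is the Solomon--Tits resolution of the Steinberg module $\St_J$ of the reductive quotient of $J$. It gives $\gen{Q}=\gen{V}$ once we know the following.

\begin{lemma*}[Lemma \ref{Q}]
$Q$ is a finite direct sum of the representations $\ind_J^G\St_J$, and each of them occurs.
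\end{lemma*}

About $G$ we quote only the description of the block and its Noetherianity, which also underlie the statement of the theorem. About finite groups we quote the theorems of James, of Solomon--Tits and of Gelfand--Graev. We use no result of \cite{Ber24,Ber25,Ber26}, neither Morita equivalence, no bound on a global dimension, and not the nilpotence of $\ann$.

Several of the ideas are borrowed. The resolution is the level zero complex of Schneider and Stuhler \cite{SS97}, placed on the extended building; modular versions are in \cite{Vig97,MS10}. We prove its exactness directly, by taking invariants at a vertex and contracting towards that vertex, which is also the strategy of \cite{BS20}. The passage to a finite subcomplex is a finite domination argument in the sense of \cite{Wal65}, and finite compactly induced resolutions of complex representations appear in \cite{BL23}. The induction in Lemma \ref{finite} is the one used in \cite{Ber25}, where it is also shown that $Q$ is induced from its finite analogue. Studying Gelfand--Graev modules through their images in $P$ goes back at least to \cite{Tak96,Vig03}. Lemma \ref{whittaker} is known \cite{Jam84,Sze08,Gec17}, and we include a short proof. Our contribution is to show that these elementary pieces suffice for Theorem \ref{main}.

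As in \cite{Ber25}, the theorem identifies $\Dfg(\hec_1(G))$ with the perfect complexes over the dg endomorphism algebra of a projective resolution of $V$. We record this as Corollary \ref{dg}.

\section{Classical Generators and Finite Subcomplexes}

Let $A$ be an $R$-algebra with local units, such as a group algebra or the global Hecke algebra of $G$. All modules are nondegenerate, so each finitely generated module is a quotient of a finitely generated projective one. We call $A$ Noetherian if submodules of finitely generated modules are finitely generated.

\begin{definition}
For an object $X$ of the derived category $D(A)$, let $\gen{X}$ be the smallest full triangulated subcategory that contains $X$ and is closed under isomorphisms and direct summands. Let $\Dfg(A)$ be the full subcategory of objects isomorphic to bounded complexes of finitely generated modules.
\end{definition}

If $A$ is Noetherian, then $\Dfg(A)$ consists of the complexes with bounded, finitely generated cohomology. It is therefore triangulated and closed under summands, and for $X\in\Dfg(A)$ it does not matter whether $\gen{X}$ is formed in $\Dfg(A)$ or in $D(A)$.

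We use three formal facts without comment. A bounded complex with terms in $\gen{X}$ lies in $\gen{X}$. If all terms but one of a finite exact sequence lie in $\gen{X}$, so does the remaining term. An exact functor $\Phi$ maps $\gen{X}$ into $\gen{\Phi X}$.

\begin{lemma}\label{domination}
Let $A$ be Noetherian, and let $0\to C_n\to\dots\to C_0\to E\to0$ be an exact sequence of $A$-modules with $E$ finitely generated. Suppose each $C_d$ is a directed union of finitely generated submodules that lie in $\gen{X}$. Then $E\in\gen{X}$.
\end{lemma}

\begin{proof}
Choose a resolution $\Pi_\bullet\to E$ by finitely generated projective modules, possibly of infinite length, and lift the identity of $E$ to a chain map $f:\Pi_\bullet\to C_\bullet$. Put $C'_{n+1}=0$. For $d=n,\dots,0$ in turn, the module $f(\Pi_d)+\partial C'_{d+1}$ is finitely generated, so it lies in a finitely generated submodule $C'_d\subseteq C_d$ belonging to $\gen{X}$. Then $C'_\bullet$ is a bounded subcomplex, and it lies in $\gen{X}$. The quasi-isomorphism $\Pi_\bullet\to E$ factors through $C'_\bullet$, so $E$ is a direct summand of $C'_\bullet$ in $D(A)$.
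\end{proof}

\section{Unipotent Representations of Finite \texorpdfstring{$\GL_n$}{GLn}}

Let $I_f$ be the group of upper triangular matrices in $G_f=\GL_n(k)$. A parabolic subgroup is standard if it contains $I_f$. We write $R[S]$ for the permutation module with basis $S$.

\begin{definition}
Put $P_f=R[G_f/I_f]$ and $V_f=\bigoplus_{J_f}R[G_f/J_f]$, the sum being over the standard parabolic subgroups. A representation of $G_f$ is unipotent if each of its irreducible subquotients is a subquotient of $P_f$.
\end{definition}

For a partition $\lambda$ of $n$, let $J_f(\lambda)$ be the standard parabolic subgroup whose block sizes are the parts of $\lambda$.

\begin{proposition}[James]\label{james}
The irreducible unipotent representations of $G_f$ can be labelled $D(\lambda)$, for $\lambda$ a partition of $n$, so that $D(\lambda)$ occurs exactly once as a composition factor of $R[G_f/J_f(\lambda)]$, and every other factor is a $D(\mu)$ with $\mu>\lambda$ in the dominance order.
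\end{proposition}

\begin{proof}
See \cite[11.12(iv), 11.13, 16.4]{Jam84}, or \cite[Theorems 7.19(iii), 8.1]{Jam86}.
\end{proof}

\begin{lemma}\label{finite}
Every finite-dimensional unipotent representation of $G_f$ lies in $\gen{V_f}$.
\end{lemma}

\begin{proof}
It is enough to treat the $D(\lambda)$, and we may assume that $D(\mu)\in\gen{V_f}$ for all $\mu>\lambda$. Then $\gen{V_f}$ contains $R[G_f/J_f(\lambda)]$ and all of its composition factors except the single $D(\lambda)$. So it contains that factor too.
\end{proof}

The rest of this section is needed only for $Q$. Let $M$ be the block diagonal Levi subgroup of a standard parabolic subgroup. Let $B$ and $\bar B$ be its upper and lower triangular subgroups, and let $U$ be the unipotent radical of $B$. A character of $U$ is \emph{generic} if it is nontrivial on every simple root group and trivial on the other positive root groups. A representation of $M$ is \emph{cuspidal} if no unipotent radical of a proper parabolic subgroup fixes a nonzero vector. We recall two classical facts.

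\begin{proposition}[Solomon--Tits]\label{solomon}
Let $r$ be the semisimple rank of $M$. There is an exact sequence of representations of $M$
\[
0\to\St_M\to T_0\to T_1\to\dots\to T_r\to0,
\]
where $T_i$ is the sum of the $R[M/B']$ over the parabolic subgroups $B'\supseteq B$ of semisimple rank $i$. In particular $T_0=R[M/B]$ and $T_r=\triv$. The Steinberg module $\St_M$ restricts to the regular representation of $U$, and hence of any Sylow $p$-subgroup of $M$.
\end{proposition}

\begin{proof}
This is the augmented chain complex of the Tits building of $M$, together with its top homology; see \cite{Sol69} or \cite[Theorem 4.73]{AB08}.
\end{proof}

\begin{proposition}[Gelfand--Graev]\label{generic}
Every generic character of $U$ occurs in every nonzero cuspidal representation of $M$.
\end{proposition}

\begin{proof}
For irreducible cuspidal representations of one general linear group over $R$, see \cite[III.1]{Vig96}. In general, pass to an irreducible subrepresentation, which is an outer tensor product of these.
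\end{proof}

\begin{lemma}\label{whittaker}
Let $\chi$ be a generic character of $U$. The $\chi$-eigenspace of $R[M/B]$ is a line, and it generates $\St_M$.
\end{lemma}

\begin{proof}
Let $x\in M/B$ be the point with stabiliser $\bar B$. Its $U$-orbit is free. By the Bruhat decomposition, every other $U$-orbit contains a point fixed by a simple root group, and so supports no $\chi$-eigenvector. Hence the eigenspace is spanned by $y=\sum_{u\in U}\chi(u)^{-1}ux$. Since $\chi$ occurs in the regular representation of $U$, we have $y\in\St_M$.

Let $S$ be the subrepresentation generated by $y$, and suppose that $Z=\St_M/S$ is nonzero. Consider the parabolic subgroups $M'N\supseteq\bar B$ of $M$, with $M'$ block diagonal and $N$ the unipotent radical, such that $Z^N\neq0$. The group $M$ is one of them; choose a minimal one. By minimality $Z^N$ is a cuspidal representation of $M'$. Put $U'=U\cap M'$, and let $\psi$ be the character of the Sylow $p$-subgroup $U'N$ that is $\chi$ on $U'$ and trivial on $N$. By Proposition \ref{generic}, $\psi$ occurs in $Z$.

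But $\psi$ also occurs in $S$. Indeed, $\sum_{g\in N}gy$ is a $\psi$-eigenvector, as $U'$ normalises $N$. It is nonzero because $N$ fixes $x$, so that the coefficient of $x$ is $|N|$. Thus $\psi$ occurs at least twice in $\St_M$, which is the regular representation of $U'N$. This is a contradiction.
\end{proof}

\section{The Derived Unipotent Block of \texorpdfstring{$p$}{p}-adic \texorpdfstring{$\GL_n$}{GLn}}

Let $\roi$ be the ring of integers of $F$ and $\varpi$ a uniformiser. Put $K=\GL_n(\roi)$ and $K^1=1+\varpi M_n(\roi)$, so that $K/K^1=G_f$. Let $\phs$ be the set of preimages in $K$ of the standard parabolic subgroups, and let $I\in\phs$ be the preimage of $I_f$. For $J\in\phs$, write $J^1$ for its pro-$p$ radical. We identify $M_J=J/J^1$ with a block diagonal subgroup of $G_f$. Its subgroups $B$ and $U$ are then $I/J^1$ and $I^1/J^1$. Let $X_J$ be the nonempty finite set of generic characters of $I^1/J^1$, and let $\St_J\subseteq R[J/I]$ be the inflation of $\St_{M_J}$.

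We identify the category $\Mod(G)$ of smooth representations with the modules over the global Hecke algebra $\hec(G)$. Since $l\neq p$, taking invariants under a pro-$p$ subgroup is exact.

\begin{definition}
Let $\uniblock$ be the block of $\Mod(G)$ containing $\triv$, and $\hec_1(G)$ the corresponding factor of $\hec(G)$. The objects of $\uniblock$ are called unipotent. Let $\ann\subseteq\hec(G)$ be the annihilator of $P=R[G/I]$, and put
\[
V=\bigoplus_{J\in\phs}R[G/J],\qquad
\Gamma=\bigoplus_{J\in\phs}\bigoplus_{\chi\in X_J}\ind_{I^1}^G\chi,\qquad
Q=\Gamma/\ann\Gamma.
\]
For a representation $Y$ of $G_f$, let $\Ind Y$ be the compact induction to $G$ of its inflation to $K$.
\end{definition}

By transitivity of induction, these are the representations $V$, $\Gamma$ and $Q$ of \cite{Ber25}. The functor $\Ind$ is exact and preserves directed unions, and we have $\Ind P_f=P$ and $\Ind V_f=V$.

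\begin{proposition}\label{background}
\leavevmode
\begin{enumerate}
\item The block $\uniblock$ is a direct factor of $\Mod(G)$. It consists of the representations all of whose irreducible subquotients are subquotients of $P$.
\item Every nonzero unipotent representation has a nonzero $K^1$-fixed vector.
\item $\hec(G)$ is Noetherian.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) see \cite{Vig98} and \cite[5.12]{Vig03}; it is also stated in the survey \cite{Vig02}. Part (2) says that the block of $\triv$ has level zero, which holds by the decomposition of $\Mod(G)$ by level \cite[II.5]{Vig96}. Part (3) is \cite[Th\'eor\`emes 1.3 and 1.5]{Dat09}.
\end{proof}

By (1), $D(\hec_1(G))$ is a direct factor of $D(\hec(G))$, so we may form $\gen{Q}$ and $\gen{V}$ in the latter. Also by (1), $\Ind Y$ is unipotent whenever $Y$ is, since it is a union of representations with finite filtrations by subquotients of $\Ind P_f=P$.

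The next lemma is used for both generators.

\begin{lemma}\label{mackey}
For $J\in\phs$, the representation $P^{J^1}$ of $J$ is a direct sum of copies of $R[J/I]$.
\end{lemma}

\begin{proof}
By the affine Bruhat decomposition, every $J$-orbit on $G/I$ contains a point $gI$ with $g$ monomial. That orbit contributes $R[J/J^1(J\cap gIg^{-1})]$ to $P^{J^1}$. So it suffices to show that the image of $J\cap gIg^{-1}$ in $M_J$ is a Borel subgroup.

The group $gIg^{-1}$ consists of the matrices with units on the diagonal and with $(i,j)$ entry in $\varpi^{a_{ij}}\roi$ for $i\neq j$, for certain integers with $a_{ij}+a_{ji}=1$. The relation $a_{ij}\leq0$ totally orders the indices. Indeed, for $g=\mathrm{diag}(\varpi^{c_1},\dots,\varpi^{c_n})$ it is the lexicographic order on the pairs $(c_i,i)$, and a permutation matrix only renames the indices. The image in question is the group of elements of $M_J$ that are triangular for this order.
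\end{proof}

\begin{corollary}\label{restriction}
If $\pi\in\uniblock$ and $J\in\phs$, then $\ind_J^K\pi^{J^1}$ is a unipotent representation of $G_f$.
\end{corollary}

\begin{proof}
Let $D$ be an irreducible subquotient of $\pi^{J^1}$, and let $\Pi$ be its projective cover as a representation of $M_J$. The functor $\rho\mapsto\Hom_G(\ind_J^G\Pi,\rho)=\Hom_{M_J}(\Pi,\rho^{J^1})$ is exact, and is nonzero on $\rho$ exactly when $D$ is a subquotient of $\rho^{J^1}$. So there is a nonzero map $\ind_J^G\Pi\to\pi$. Its image is finitely generated, and so has an irreducible quotient $\rho$. The functor is nonzero on $\rho$, which is a subquotient of $P$, and hence it is nonzero on $P$. By Lemma \ref{mackey}, $D$ is a subquotient of $R[J/I]$. Thus $\ind_J^KD$ is a subquotient of $P_f$. This suffices, as $\pi^{J^1}$ is a union of representations of finite length.
\end{proof}

We now construct the resolution. For an $\roi$-lattice $L$ in $F^n$, put
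\[
K^1_L=\{g\in G:(g-1)L\subseteq\varpi L\}.
\]
This group depends only on the homothety class of $L$, and it is $K^1$ for $L=\roi^n$.

\begin{definition}
A $d$-simplex is a chain of lattices $\sigma=(L_0\supsetneq\dots\supsetneq L_d)$ with $L_d\supseteq\varpi L_0$; the $L_i$ are its vertices. For $\pi\in\uniblock$, put
\[
\pi_\sigma=\bigcap_{L\in\sigma}\pi^{K^1_L},\qquad C_d=\bigoplus_{\sigma\text{ a $d$-simplex}}\pi_\sigma.
\]
The group $G$ acts by $g(\sigma,v)=(g\sigma,gv)$. The differential is $\partial(\sigma,v)=\sum_i(-1)^i(\sigma\setminus\{L_i\},v)$, and the augmentation $C_0\to\pi$ is $(L,v)\mapsto v$.
\end{definition}

Note that $C_d=0$ for $d>n$. Note also that if $L$ is a vertex of $\sigma$, then $K^1_L$ fixes every vertex of $\sigma$, because it acts trivially on $L/\varpi L$ and on $\varpi^{-1}L/L$.

\begin{lemma}\label{terms}
Each $C_d$ is isomorphic to $\Ind Y_d$ for a unipotent representation $Y_d$ of $G_f$.
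\end{lemma}

\begin{proof}
Every simplex is conjugate to one of the finitely many $\sigma$ in which $L_0=\roi^n$ and each $L_i/\varpi L_0$ is spanned by an initial segment, possibly empty, of the standard basis. The stabiliser of such a $\sigma$ is some $J\in\phs$. We have $K^1_{L_0}=K^1$, and the image of $K^1_{L_i}$ in $G_f$ is the unipotent radical of the stabiliser of $L_i/\varpi L_0$. So the $K^1_{L_i}$ generate $J^1$, and $\pi_\sigma=\pi^{J^1}$. Hence $C_d$ is a finite sum of representations $\ind_J^G\pi^{J^1}=\Ind(\ind_J^K\pi^{J^1})$, and Corollary \ref{restriction} applies.
\end{proof}

To prove exactness we push lattices towards a fixed lattice $\Lambda=\varpi^{-m}\roi^n$. For $L\subseteq\Lambda$, let $h(L)$ be the least $h\geq0$ with $\varpi^h\Lambda\subseteq L$. For $L\neq\Lambda$, put
\[
L^+=L+\varpi^{h(L)-1}\Lambda,
\]
so that $L\subsetneq L^+\subseteq\Lambda$ and $h(L^+)<h(L)$.

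\begin{lemma}\label{push}
The group $K^1_{L^+}$ is generated by its intersections with $K^1$ and with $K^1_L$.
\end{lemma}

\begin{proof}
Choose a basis $(e_i)$ of $\Lambda$ with $L=\bigoplus\varpi^{a_i}\roi e_i$. Then $L^+=\bigoplus\varpi^{b_i}\roi e_i$, where $b_i=\min(a_i,h(L)-1)$. In this basis, by Gaussian elimination, $K^1_{L^+}$ is generated by the diagonal matrices with entries in $1+\varpi\roi$ and the elementary matrices with $(i,j)$ entry in $\varpi^{1+b_i-b_j}\roi$. The diagonal ones lie in $K^1_\Lambda=K^1$, and so do the elementary ones with $b_i\geq b_j$. If $b_i<b_j$, then $b_i=a_i$ and $b_j\leq a_j$. So $b_i-b_j\geq a_i-a_j$, and the matrix lies in $K^1_L$.
\end{proof}

\begin{proposition}\label{exact}
For $\pi\in\uniblock$, the sequence $0\to C_n\to\dots\to C_0\to\pi\to0$ is exact.
\end{proposition}

\begin{proof}
The terms are unipotent by Lemma \ref{terms}, and hence so is the homology. By Proposition \ref{background}(2), it suffices to prove exactness on $K^1$-invariants. A chain involves only finitely many lattices, so we may fix $\Lambda=\varpi^{-m}\roi^n$ and replace $C_\bullet$ by the $K^1$-stable subcomplex given by the simplices with $L_0\subseteq\Lambda$.

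Give $L\subseteq\Lambda$ the weight $(h(L),-[\Lambda:L])$, and order weights lexicographically. They are preserved by $K^1$, and they form an increasing sequence, since each value of $h$ is taken by finitely many lattices. The vertices of a simplex have distinct indices in $\Lambda$, so each simplex has a unique heaviest vertex. Filter the complex by the weight of that vertex. The first step comes from the single vertex $\Lambda$. It is $\pi^{K^1}$ in degree $0$, which the augmentation identifies with the invariants of $\pi$. So it remains to show that $\bar C^{K^1}$ is acyclic for every later graded piece $\bar C$.

The piece $\bar C$ is the sum of the $\pi_\sigma$ over the simplices $\sigma=(L_0\supsetneq\dots\supsetneq L_d)$ whose heaviest vertex $L=L(\sigma)\neq\Lambda$ has a given weight. Put $h=h(L)$. We claim that $\sigma^+=\sigma\cup\{L^+\}$ is again a simplex, with the same heaviest vertex. A vertex $L'\supsetneq L$ of $\sigma$ is lighter than $L$ but has smaller index, so $h(L')<h$ and therefore $L'\supseteq L^+$. Thus $\sigma^+$ is a chain. Its smallest member is $L_d$ and its largest is $L_0$ or $L^+$. Since $h(L_d)\leq h$, we have $\varpi L^+=\varpi L+\varpi^h\Lambda\subseteq L_d$. Finally, $L^+$ is lighter than $L$. This proves the claim.

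Write $\bar C=C'\oplus C''$, where $C'$ comes from the simplices $\sigma$ that do not contain $L(\sigma)^+$, and $C''$ from those that do. By the claim, $\sigma\mapsto\sigma^+$ is a bijection from the first kind to the second. Both summands are $K^1$-stable, and $C'$ is a subcomplex. So $\bar C$ is the mapping cone of the component $\delta:C''\to C'$ of the differential. This component deletes $L^+$, so up to signs it is the direct sum of the inclusions $\pi_{\sigma^+}\subseteq\pi_\sigma$. In particular $\delta$ is injective, and we need only show that its image contains every $K^1$-invariant element $(v_\sigma)$ of $C'$.

Fix $\sigma$, with heaviest vertex $L$. As $\sigma^+$ is a simplex, the group $K^1\cap K^1_{L^+}$ fixes $\sigma$, and so by invariance it fixes $v_\sigma$. The group $K^1_L$ fixes $v_\sigma$ by the definition of $\pi_\sigma$. By Lemma \ref{push}, $K^1_{L^+}$ fixes $v_\sigma$. That is, $v_\sigma\in\pi_{\sigma^+}$, as required.
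\end{proof}

This gives the first half of Theorem \ref{main}.

\begin{theorem}\label{Vgenerates}
$\Dfg(\hec_1(G))=\gen{V}$.
\end{theorem}

\begin{proof}
Each $R[G/J]$ is a quotient of $P$, so $V$ is finitely generated and unipotent. Hence $\gen{V}\subseteq\Dfg(\hec_1(G))$.

Conversely, it suffices to show that every finitely generated $\pi\in\uniblock$ lies in $\gen{V}$. Take the resolution of Proposition \ref{exact}. Its term $C_d\cong\Ind Y_d$ is the directed union of the $\Ind Y$, for $Y\subseteq Y_d$ finite-dimensional. These are finitely generated, and by Lemma \ref{finite} they lie in $\gen{\Ind V_f}=\gen{V}$. Now apply Lemma \ref{domination}.
\end{proof}

For the second half we compute $Q$.

\begin{lemma}\label{Q}
$Q\cong\bigoplus_{J\in\phs}\bigoplus_{\chi\in X_J}\ind_J^G\St_J$.
\end{lemma}

\begin{proof}
Fix $J$ and $\chi$. As $I^1$ is pro-$p$, there is an idempotent $e\in\hec(G)$ that projects each representation onto its $\chi$-eigenspace, and $\ind_{I^1}^G\chi\cong\hec(G)e$. The corresponding summand of $Q$ is $\hec(G)e/\ann e$. Let $y$ span the $\chi$-eigenspace of $R[J/I]\subseteq P$. By Lemma \ref{whittaker}, the map
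\[
\hec(G)e\to P=\ind_J^GR[J/I],\qquad f\mapsto fy,
\]
has image $\ind_J^G\St_J$. Its kernel contains $\ann e$.

Conversely, let $f\in\hec(G)e$ satisfy $fy=0$. We have $eP\subseteq P^{J^1}$, so by Lemmas \ref{mackey} and \ref{whittaker} the space $eP$ is spanned by the vectors $\varphi(y)$ with $\varphi\in\Hom_J(R[J/I],P)$. By Frobenius reciprocity each $\varphi$ extends to a $G$-endomorphism of $P$, so $f\varphi(y)=\varphi(fy)=0$. Hence $fP=feP=0$, and $f=fe\in\ann e$.
\end{proof}

\begin{theorem}\label{Qgenerates}
$\gen{Q}=\gen{V}$.
\end{theorem}

\begin{proof}
For $J\in\phs$, inflate the sequence of Proposition \ref{solomon} from $M_J$ to $J$ and induce it to $G$. We obtain a finite exact sequence
\[
0\to\ind_J^G\St_J\to\dots\to R[G/J]\to0
\]
whose intermediate terms are finite sums of $R[G/J']$ with $J'\in\phs$ and $J'\subsetneq J$. By Lemma \ref{Q}, these sequences show that $Q\in\gen{V}$. By the same lemma their first terms lie in $\gen{Q}$, so induction on $[J:I]$ shows that every $R[G/J]$ lies in $\gen{Q}$. Thus $V\in\gen{Q}$.
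\end{proof}

Theorems \ref{Vgenerates} and \ref{Qgenerates} together prove Theorem \ref{main}.

\begin{remark}
Define $Q_f$ in the same way as $Q$, with $G_f$ and $P_f$ in place of $G$ and $P$. The proofs of Lemma \ref{mackey}, Lemma \ref{Q} and Theorem \ref{Qgenerates} apply unchanged with $K$ in place of $G$, and give $\gen{Q_f}=\gen{V_f}$. With Lemma \ref{finite}, this also recovers the finite version of the main theorem in \cite{Ber25}.
\end{remark}

\begin{corollary}\label{dg}
If $V^\bullet$ is a projective resolution of $V$, then $\Dfg(\hec_1(G))$ is equivalent, as a triangulated category, to the category $\per(\dgend_G(V^\bullet))$ of perfect right dg modules over the dg endomorphism algebra of $V^\bullet$.
\end{corollary}

\begin{proof}
This is the usual argument of derived Morita theory \cite{Kel94}. The functor $\Hom^\bullet_G(V^\bullet,-)$ sends $V$ to the free module of rank one, and is bijective on morphisms between shifts of $V$. So it is fully faithful on $\gen{V}$. Idempotents split in $\gen{V}$, so the essential image is the category of perfect modules. Theorem \ref{Vgenerates} finishes the proof.
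\end{proof}

\begin{thebibliography}{Wal65}

\bibitem[AB08]{AB08} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[BL23]{BL23} A. Bartels and W. L\"uck, Algebraic $K$-theory of reductive $p$-adic groups, arXiv:2306.03452.

\bibitem[Ber24]{Ber24} R. Berry, The derived unipotent block of $p$-adic $\GL_2$ as perfect complexes over a dg Schur algebra, arXiv:2411.17469.

\bibitem[Ber25]{Ber25} R. Berry, The derived $l$-modular unipotent block of $p$-adic $\GL_n$, arXiv:2509.13088.

\bibitem[Ber26]{Ber26} R. Berry, Affine Hecke and Schur algebras of type A without a square root of $q$, arXiv:2601.04008.

\bibitem[BS20]{BS20} M. Bestvina and G. Savin, Bounded contractions for affine buildings, \emph{Proc. Amer. Math. Soc.} 148 (2020); arXiv:1708.03707.

\bibitem[Bor76]{Bor76} A. Borel, Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup, \emph{Invent. Math.} 35 (1976), 233--259.

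\bibitem[Dat09]{Dat09} J.-F. Dat, Finitude pour les repr\'esentations lisses de groupes $p$-adiques, \emph{J. Inst. Math. Jussieu} 8 (2009), 261--333.

\bibitem[Gec17]{Gec17} M. Geck, On the $\ell$-modular composition factors of the Steinberg representation, \emph{J. Algebra} 475 (2017); arXiv:1504.04157.

\bibitem[Jam84]{Jam84} G. D. James, \emph{Representations of General Linear Groups}, London Math. Soc. Lecture Note Series 94, Cambridge University Press, 1984.

\bibitem[Jam86]{Jam86} G. D. James, The irreducible representations of the finite general linear groups, \emph{Proc. London Math. Soc.} (3) 52 (1986), 236--268.

\bibitem[Kel94]{Kel94} B. Keller, Deriving DG categories, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 27 (1994), 63--102.

\bibitem[MS10]{MS10} R. Meyer and M. Solleveld, Resolutions for representations of reductive $p$-adic groups via their buildings, \emph{J. Reine Angew. Math.} 647 (2010), 115--150.

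\bibitem[SS97]{SS97} P. Schneider and U. Stuhler, Representation theory and sheaves on the Bruhat--Tits building, \emph{Publ. Math. IH\'ES} 85 (1997), 97--191.

\bibitem[SS16]{SS16} V. S\'echerre and S. Stevens, Block decomposition of the category of $\ell$-modular smooth representations of $\GL_n(F)$ and its inner forms, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 49 (2016), 669--709.

\bibitem[Sol69]{Sol69} L. Solomon, The Steinberg character of a finite group with $BN$-pair, in \emph{Theory of Finite Groups}, Benjamin, 1969, 213--221.

\bibitem[Sze08]{Sze08} F. Szechtman, Modular reduction of the Steinberg lattice of the general linear group, \emph{J. Algebra Appl.} 7 (2008), 793--807.

\bibitem[Tak96]{Tak96} M. Takeuchi, The group algebra of $\GL_n(\mathbb{F}_q)$ and the $q$-Schur algebra, \emph{J. Math. Soc. Japan} 48 (1996), 259--274.

\bibitem[Vig96]{Vig96} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progress in Mathematics 137, Birkh\"auser, 1996.

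\bibitem[Vig97]{Vig97} M.-F. Vign\'eras, Cohomology of sheaves on the building and $R$-representations, \emph{Invent. Math.} 127 (1997), 349--373.

\bibitem[Vig98]{Vig98} M.-F. Vign\'eras, Induced $R$-representations of $p$-adic reductive groups, \emph{Selecta Math. (N.S.)} 4 (1998), 549--623.

\bibitem[Vig02]{Vig02} M.-F. Vign\'eras, Modular representations of $p$-adic groups and of affine Hecke algebras, in \emph{Proceedings of the ICM (Beijing, 2002)}, Vol.~II; arXiv:math/0304330.

\bibitem[Vig03]{Vig03} M.-F. Vign\'eras, Schur algebras of reductive $p$-adic groups, I, \emph{Duke Math. J.} 116 (2003), 35--75.

\bibitem[Wal65]{Wal65} C. T. C. Wall, Finiteness conditions for CW-complexes, \emph{Ann. of Math.} (2) 81 (1965), 56--69.

\end{thebibliography}

\end{document}
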